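# Positive semidefinite Hecke operators and Rains' conjecture on Askey–Wilson moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains conjectured that the numerators of the Koornwinder moments, which are ratios of Hankel minors of Askey–Wilson moments, have nonnegative coefficients in the parameters $\alpha,\beta,\gamma,\delta,\xi,q$ of the open exclusion process. For arbitrary partitions and boundary rates, this was known only at $(\xi,q)=(1,0)$ and $(1,1)$. When $\gamma=\delta=0$, we prove coefficientwise positivity in $\alpha,\beta,\xi$ for every partition and every real $q\ge0$. More generally, we prove D. Kim's total positivity conjecture for Al-Salam–Chihara polynomials at every real $q\geq 0$. With all four rates present, we prove Rains' conjecture for all $\xi$ at $q=0$ and $q=1$, and we prove its specialization to Liggett's boundary condition coefficientwise in $q$.

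## 1. Introduction

Gessel and Zeng [GZ] compute moments of classical orthogonal polynomials by expanding in Newton bases. They close with the problem of extending the combinatorial theory of moments to the Askey–Wilson polynomials. A central open question of that theory is Rains' positivity conjecture.

Write $[n]=(1-q^n)/(1-q)$. For monic polynomials $p_n(T)$ of degree $n$, define the mixed moments by $T^l=\sum_n\sigma_{l,n}p_n(T)$. For partitions $\lambda,\mu$ with $m$ parts, zeros allowed, put
$$\sigma_{\lambda/\mu}=\det(\sigma_{\lambda_i+m-i,\ \mu_j+m-j})_{i,j=1}^m .$$
These are all the minors of $(\sigma_{l,n})$.

Define $a,b,c,d$ by
$$\alpha(1+az)(1+cz)=(1-z)(\alpha+\gamma z)+(1-q)z,$$
$$\beta(1+bz)(1+dz)=(1-z)(\beta+\delta z)+(1-q)z.$$
Take $p_n(T)$ to be the Askey–Wilson polynomial, monic in $T$, with parameters $a/\sqrt\xi,\ b\sqrt\xi,\ c/\sqrt\xi,\ d\sqrt\xi$ and argument $((1-q)T-1-\xi)/(2\sqrt\xi)$. Its moment $Z_l=\sigma_{l,0}$ is the partition function of the open exclusion process with fugacity $\xi$. The *Koornwinder moment* and its numerator are
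$$K_\lambda=\sigma_{\lambda/\emptyset}=\frac{\det(Z_{\lambda_i+2m-i-j})}{\det(Z_{2m-i-j})},\qquad
\widetilde K_\lambda=K_\lambda\prod_{(i,j)\in\lambda}(\alpha\beta-\gamma\delta q^{2m-2+j-i}).\tag{1.1}$$

**Rains' conjecture** ([CW2, Conjecture 4.4], with the denominator found in [C+]). *The polynomial $\widetilde K_\lambda$ lies in $\mathbb N[\alpha,\beta,\gamma,\delta,\xi,q]$.*

It is known in the following cases:

- $\lambda$ has one row, by Corteel and Williams [CW1] and Corteel, Mandelshtam and Williams [CMW].
- $\lambda$ has one column, by Cho, Kim and Kim [CKK].
- $(\xi,q)=(1,0)$ or $(1,1)$, by Cho, Kim, Kim, Lee, Liu and Song [C+].

For $\gamma=\delta=0$, Kim [K, §2.3] made a stronger conjecture. Put
$$A_n=q^nx+[n]\eta,\qquad B_n=q^ny+[n]\zeta,\qquad \kappa=\eta-(1-q)x,$$
and consider the Al-Salam–Chihara polynomials
$$p_{n+1}=(T-A_n-B_n)p_n-[n](\zeta A_{n-1}+q^{n-1}\kappa y)\,p_{n-1}.\tag{1.2}$$
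He conjectured that every $\sigma_{\lambda/\mu}$ lies in $\mathbb N[x,y,\eta,\zeta,q]$. (He used the unsigned inverse matrix, which has the same minors.) At $(x,y,\eta,\zeta)=(\beta,\xi\alpha,\alpha\beta,\xi\alpha\beta)$, the minor $\sigma_{\lambda/\emptyset}$ is $\widetilde K_\lambda|_{\gamma=\delta=0}$. Kim proved his conjecture for one family of $2\times2$ minors. He also proved it when $x=\eta$, when $y=\zeta$, and when one of $x,y,\eta,\zeta$ vanishes.

### Results

**Theorem 1.** *For every real $q\ge0$, every minor $\sigma_{\lambda/\mu}$ of the family (1.2) has nonnegative coefficients as a polynomial in $x,y,\eta,\zeta$. In particular, if $\gamma=\delta=0$, then $\widetilde K_\lambda\in\mathbb R_{\ge0}[\alpha,\beta,\xi]$ for every $\lambda$ and every real $q\ge0$.*

**Theorem 2.** *At $q=0$ and at $q=1$, we have $\widetilde K_\lambda\in\mathbb N[\alpha,\beta,\gamma,\delta,\xi]$ for every $\lambda$.*

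**Theorem 3.** *Let $h\ge1$ be an integer, write $\gamma=q^h\gamma_0$, and suppose $[h](\alpha+\gamma_0)=1$. Then $\widetilde K_\lambda$ equals a polynomial in $\mathbb N[\alpha,\gamma_0,\beta,\delta,\xi,q]$ that is homogeneous of degree $|\lambda|$ in $\alpha,\gamma_0$. This polynomial counts nonintersecting paths.*

The case $h=1$ is Liggett's condition $\alpha+\gamma/q=1$, imposed at one boundary only.

These results do not settle the full conjecture. Theorem 1 shows that each coefficient is a polynomial in $q$ that is nonnegative on $[0,\infty)$. It does not show that this polynomial has nonnegative coefficients. The case of four unrestricted rates with $q\ne0,1$ also remains open.

For $q<1$, the last coefficient in (1.2) contains a negative multiple of $xy$, so the usual Motzkin path argument fails. We instead realize the minors as eigenvalues of Hecke algebra elements whose coefficients are positive semidefinite (PSD). Karp and Purbhoo [KP] used PSD elements of the symmetric group algebra to prove total positivity in another setting. Lemmas 6 and 9 adapt the vanishing and coherence properties of shifted Schur functions [OO]. Lemma 7 is an analogue of Cayley's identity for $\det(\partial)\det(X)^s$.

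## 2. A transfer operator

In Sections 2–5, fix a real $q>0$ with $q\ne1$. The cases $q=0,1$ of Theorem 1 follow by continuity. Scalars are extended to $\mathbb R(x,y,\eta,\zeta)$. Note that $A_n=(\eta-\kappa q^n)/(1-q)$.

On polynomials in $E$, define
$$\tau f(E)=f(qE+\eta),\qquad \theta f=\frac{\tau f-f}{\tau E-E},\qquad \mathsf T=E(1+\zeta\theta)+y\tau .$$
Then $\theta E=E\theta+\tau$ and $\theta\tau=q\tau\theta$. The Newton polynomials $N_n=\prod_{j<n}(E-A_j)$ satisfy
$$\theta N_n=[n]N_{n-1},\qquad \tau N_n=q^nN_n+q^{n-1}[n]\kappa N_{n-1}.$$
So $\mathsf T$ acts on the $N_n$ as $T$ acts on the $p_n$ in (1.2). Hence $P_l:=\mathsf T^l1=\sum_n\sigma_{l,n}N_n$.

Let $\Delta=\prod_{j<k}(E_j-E_k)$ in $m$ variables, and set
$$N_\mu=\frac{\det N_{\mu_j+m-j}(E_k)}{\Delta},\qquad G_\lambda=\frac{\det P_{\lambda_j+m-j}(E_k)}{\Delta}=\sum_\mu\sigma_{\lambda/\mu}N_\mu .$$
An operator $O$ that commutes with permutations of the variables acts on symmetric polynomials by $\Delta^{-1}O\Delta$. We use this convention for $\mathsf T^{\otimes m}$ and for $f(\theta)=f(\theta_1,\dots,\theta_m)$, where $f$ is a symmetric power series in $s_1,\dots,s_m$. Thus
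$$G_{\lambda+(1^m)}=\mathsf T^{\otimes m}G_\lambda.\tag{2.1}$$

Write $G(\nu)$ for the value of $G$ at $E_j=A_{\nu_j+m-j}$. Let $c(\square)$ denote the content of a box. Put $d_\mu=s_\mu(1,q,\dots,q^{m-1})$ and $b_\mu=\prod_{\square\in\mu}[m+c(\square)]$. Then
$$N_\mu(\nu)=0\ \text{ unless }\mu\subseteq\nu,\qquad d_\mu N_\mu(\mu)=b_\mu\prod_{\square\in\mu}\kappa q^{m-1+c(\square)},\tag{2.2}$$
$$(s_\mu(\theta)G)(\emptyset)=b_\mu\cdot(\text{coefficient of }N_\mu\text{ in }G).\tag{2.3}$$
For (2.2), the matrix $(N_k(A_n))$ is triangular with diagonal $\kappa^nq^{\binom n2}[n]!$, and $\Delta(\mu)=d_\mu\Delta(\emptyset)$. For (2.3), use the bialternant formula and the fact that $\theta$ is adjoint to multiplication by $s$ when the bases $N_n/[n]!$ and $s^n$ are dual.

## 3. A difference calculus in Hecke algebras

### Standard facts

We use the following facts about quantum Schur–Weyl duality and Markov traces; see [J, R, W].

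Let $V=\mathbb R^m$ have orthonormal basis $\mathbf e_1,\dots,\mathbf e_m$. Define a symmetric operator $g$ on $V\otimes V$ by
$$g(\mathbf e_i\otimes\mathbf e_j)=\begin{cases}q^{1/2}\,\mathbf e_i\otimes\mathbf e_i&i=j,\\ \mathbf e_j\otimes\mathbf e_i&i>j,\\ \mathbf e_j\otimes\mathbf e_i+(q^{1/2}-q^{-1/2})\,\mathbf e_i\otimes\mathbf e_j&i<j.\end{cases}$$
Its copies $g_1,\dots,g_{n-1}$ on $V^{\otimes n}$ satisfy the braid relations and $g^2=(q^{1/2}-q^{-1/2})g+1$. Let $\mathcal H_n$ be the algebra they generate. Write $*$ for transpose, $g_w$ for the product along a reduced word of $w$, and $\omega_k=g_k\cdots g_1$.

**Representations.** There is an orthogonal decomposition $V^{\otimes n}=\bigoplus_\nu S^\nu\otimes V_\nu$ over partitions of $n$ with at most $m$ rows, and $\mathcal H_n=\bigoplus_\nu\operatorname{End}(S^\nu)$. Branching is as for symmetric groups. For $f\in\mathcal H_n$,
$$\operatorname{ch}f:=\operatorname{tr}\big(f\operatorname{diag}(s_1,\dots,s_m)^{\otimes n}\big)=\sum_\nu\chi^\nu(f)s_\nu .$$
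The element $L_n=\omega_{n-1}\omega_{n-1}^*$ commutes with $\mathcal H_{n-1}$. It acts by $q^{c(\square)}$, where $\square$ is the last box added.

**Antisymmetrizers.** Let $\mathsf a_k\in\mathcal H_k$ be the orthogonal projection onto the common $(-q^{-1/2})$-eigenspace of the $g_i$. Then $\operatorname{ch}\mathsf a_k=e_k$. With $\{k\}=q^{1-k}[k]$ and $\mathsf a'=1\otimes\mathsf a_k$,
$$\{k+1\}\mathsf a_{k+1}=\mathsf a'-q^{-1/2}\{k\}\mathsf a'g_1\mathsf a',\qquad
\omega_k^*\omega_k\mathsf a'=q\mathsf a'+(1-q)\{k+1\}\mathsf a_{k+1}.\tag{3.1}$$

**Traces.** Let $\operatorname{Tr}_j$ be the partial trace over the last $j$ factors, each weighted by $\operatorname{diag}(1,q,\dots,q^{m-1})$. It maps $\mathcal H_{n+j}$ to $\mathcal H_n$, preserves PSD operators, and is cyclic with respect to $1\otimes\mathcal H_j$. For $Y\in\mathcal H_n$,
$$\operatorname{Tr}_1(g_n^{-1}Yg_n)=\operatorname{Tr}_1(Y)\otimes1.\tag{3.2}$$
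The partial trace over the first factor, weighted by $W=\operatorname{diag}(q^{m-1},\dots,q,1)$, maps $\mathcal H_{n+1}$ to $\mathcal H_n$.

### The difference operator

Let $\mathcal M_r$ be the algebra of sequences $H=(H^i)_{i\ge0}$ in which $H^i\in\mathcal H_{i+r}$ commutes with $\mathcal H_i\otimes1$. The superscript is an index. Call the last $r$ tensor factors *legs*. Embed $\mathcal M_r$ in $\mathcal M_{r+1}$ by $H\mapsto H\otimes1$, and embed $\mathcal H_r$ in $\mathcal M_r$ by letting it act on the legs.

The elements $z_k=(q^{m-1}L_{i+k})_{i\geq 0}$ satisfy $z_{k+1}=\omega_kz_1\omega_k^*$, and $z_{k+1}$ commutes with $\mathcal M_k$. Symmetric functions of $z_1,\dots,z_k$ commute with $\mathcal H_k$.

An element of $\mathcal M_0$ is a sequence of central elements, that is, a function on partitions. We regard a symmetric polynomial $G$ as the element $\nu\mapsto G(\nu)$ of $\mathcal M_0$.

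For $H\in\mathcal M_r$, define three elements of $\mathcal M_{r+1}$:
$$(\mathsf UH)^i=H^{i+1},\qquad \iota H=\omega_r^{-1}H\omega_r,\qquad \partial H=(\kappa z_1)^{-1}(\mathsf UH-\iota H).$$
These definitions respect the embeddings. Both $\mathsf U$ and $\iota$ are algebra homomorphisms sending $g_j$ to $g_{j+1}$. Hence $\partial(fHf')=(\mathsf Uf)(\partial H)(\mathsf Uf')$ for $f,f'\in\mathcal H_r$. By (3.2), $\partial$ commutes with taking the trace over the last leg.

**Lemma 4.** *Let $H\in\mathcal M_k$, $K\in\mathcal M_r$ and $G\in\mathcal M_0$.*

(a) $\partial(HK)=(\partial H)(\mathsf UK)+\omega_k^*H(\omega_k^*)^{-1}\partial K$.

(b) $\partial\mathsf U^kK=\omega_k^*(\mathsf U^k\partial K)\omega_k$.

(c) $\partial^nG$ *commutes with* $g_1,\dots,g_{n-1}$.

*Proof.* (a) We have $\partial(HK)=(\partial H)(\mathsf UK)+z_1^{-1}(\iota H)z_1\,\partial K$. Now use $\omega_kz_1=z_{k+1}(\omega_k^*)^{-1}$ and the fact that $z_{k+1}$ commutes with $H$.

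(b) Put $Y=\mathsf U\iota K$. Then $\iota\mathsf UK=g_1^{-1}Yg_1$, and $\mathsf U^2K$ commutes with $g_1$. So
$$\partial\mathsf UK=z_1^{-1}g_1^{-1}z_2(\mathsf U\partial K)g_1=g_1(\mathsf U\partial K)g_1 .$$
Iterating gives (b).

(c) Since $\iota z_1=g_1^{-2}z_2$,
$$\kappa^2z_1z_2\,\partial^2K=\mathsf U^2K-(Y+g_1Yg_1)+g_1^2\,\iota^2K .$$
Each of the three terms commutes with $g_1$. For the second, this follows from the quadratic relation. For the third, $\iota^2K=\pi^{-1}K\pi$ with $\pi=\omega_r\mathsf U(\omega_r)$, and $\pi g_1=g_{r+1}\pi$. So $\partial^2K$ commutes with $g_1$, and therefore $\partial^{j+1}K$ commutes with $g_j$. ∎

For $C,G\in\mathcal M_0$, put $Y_{k,j}=(\partial^kC)(\mathsf U^k\partial^jG)$. Parts (a) and (b) give
$$\partial Y_{k,j}=Y_{k+1,j}+\omega_k^*\,Y_{k,j+1}\,\omega_k.\tag{3.3}$$
By induction,
$$\partial^n(CG)=\sum_{k=0}^n\sum_w g_w\,Y_{k,n-k}\,g_w^*,\tag{3.4}$$
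where $w$ runs over the minimal representatives of $\mathfrak S_n/(\mathfrak S_k\times\mathfrak S_{n-k})$.

**Lemma 5.** *Let $C=\prod_j(t+E_j)$. Then $\partial^kC=\{k\}!\,\Gamma_k$, where*
$$\Gamma_k^i=\sum_{\nu,\nu'}\Pi_\nu\Pi_{\nu'}\,\mathsf a_k\prod_{j:\ \nu_j'=\nu_j}(t+A_{\nu_j+m-j}).\tag{3.5}$$
*Here $|\nu|=i$, the skew shape $\nu'/\nu$ is a vertical strip of size $k$, and $\Pi_\nu\in\mathcal H_i$, $\Pi_{\nu'}\in\mathcal H_{i+k}$ are the central idempotents. Moreover, $\partial^nG=0$ for every symmetric polynomial $G$ of degree less than $n$.*

*Proof.* Treat $t$ as an indeterminate and put $w_j=t+(\eta-\kappa z_j)/(1-q)$. By Pieri's rule, (3.5) says that $\Gamma_k=\mathsf a_kC/(w_1\cdots w_k)$. Also $\mathsf UC=C(w_1+\kappa z_1)/w_1$.

The element $Q=C/(w_1\cdots w_{k+1})$ commutes with $\mathcal H_{k+1}$, so
$$\mathsf U\Gamma_k=Q\,(w_1+\kappa z_1)\,\mathsf a',\qquad \iota\Gamma_k=Q\,\omega_k^{-1}w_{k+1}\omega_k\,\mathsf a' .$$
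Since $\omega_k^{-1}z_{k+1}\omega_k=z_1\omega_k^*\omega_k$, equation (3.1) gives
$$\partial\Gamma_k=Q\,\frac{\omega_k^*\omega_k-q}{1-q}\,\mathsf a'=\{k+1\}\Gamma_{k+1}.$$
This proves the formula. As $\Gamma_k$ has degree at most $m-k$ in $t$, we get $\partial^ke_j(E)=0$ for $k>j$. The last assertion follows from (3.4). ∎

**Lemma 6.** *For $f\in\mathcal H_n$ and every symmetric polynomial $G$,*
$$\operatorname{Tr}_n(f\,\partial^nG)=(\operatorname{ch}f)(\theta)\,G .$$
*The element $(\partial^nG)^0$ is central. Its eigenvalue on $S^\mu$ is $b_\mu/d_\mu$ times the coefficient of $N_\mu$ in $G$.*

*Proof.* Centrality is Lemma 4(c). For any $H\in\mathcal M_0$,
$$(\partial^nH)^0=(\kappa^nz_1\cdots z_n)^{-1}H^n+\text{terms linear in }H^0,\dots,H^{n-1}.\tag{3.6}$$
Take $G=N_\nu$ and $|\mu|=n$. If $|\nu|<n$, the eigenvalue on $S^\mu$ is zero by Lemma 5. If $|\nu|\ge n$, it is $\delta_{\mu\nu}b_\mu/d_\mu$ by (3.6) and (2.2). This proves the eigenvalue formula. With (2.3), it also proves the trace formula at the empty partition.

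By (3.6), an element $H\in\mathcal M_0$ is determined by the numbers $\operatorname{Tr}_r(f'(\partial^rH)^0)$ for $r\geq 0$ and $f'\in\mathcal H_r$. Since $\partial$ commutes with traces, both sides of the trace formula give the number $((\operatorname{ch}f'\operatorname{ch}f)(\theta)G)(\emptyset)$. ∎

### The positive cone

Call $H\in\mathcal M_r$ *positive* if each $H^i$ is a polynomial in $x,y,\eta,\zeta$ whose coefficients are real symmetric PSD matrices. Define
$$\mathcal P_m=\{\text{symmetric polynomials }G:\ \partial^rG\text{ is positive for all }r\ge0\}.$$
By Lemma 6, Theorem 1 follows once we show that $G_\lambda\in\mathcal P_m$.

Positivity is preserved by $H\mapsto g_wHg_w^*$. It is also preserved by
$$H\mapsto\operatorname{Tr}_n(\mathsf a_nH)=\operatorname{Tr}_n(\mathsf a_nH\mathsf a_n),$$
where $\mathsf a_n$ acts on the last $n$ legs. In particular, $\theta^{\otimes m}=e_m(\theta)$ preserves $\mathcal P_m$.

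## 4. Adding a column

From now on $t=0$, so $C=E_1\cdots E_m$. Put
$$\varphi(s)=\sum_{n\ge0}\frac{s^n}{[n]!}\prod_{j<n}(y-[j]\zeta),\qquad F=\prod_{j=1}^m\varphi(s_j),\qquad \Lambda_u=\prod_{j=1}^m(1+us_j).$$
Let $D_q$ be the $q$-derivative. Then $(1+\zeta s)D_q\varphi=y\varphi$ and $\varphi(\theta)E=E\varphi(\theta)+\tau(D_q\varphi)(\theta)$. Hence $\mathsf T\varphi(\theta)=\varphi(\theta)E(1+\zeta\theta)$, and
$$\mathsf T^{\otimes m}=F(\theta)\circ C\circ(\Lambda_\zeta F^{-1})(\theta).\tag{4.1}$$
The same $q$-difference equation gives, for integers $p\ge0$,
$$F=\prod_{j=0}^{p-1}\Lambda_{q^j\zeta}\ \text{ if }y=[p]\zeta,\qquad F=\prod_{j=1}^{p}\Lambda_{q^{-j}\zeta}^{-1}\ \text{ if }B_p=0.\tag{4.2}$$

The series $F$ has coefficients of both signs, so we need to eliminate it from (4.1). Define
$$\mathcal F_k=\prod_{j\ge0}\mathcal H_{k+j}\big/[\mathcal H_{k+j},\,1_k\otimes\mathcal H_j],$$
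where the bracket denotes the span of commutators. The map $\operatorname{ch}$ identifies $\mathcal F_0$ with the ring of symmetric power series. Each $\mathcal F_k$ is an $\mathcal F_0$-module under $h\cdot f=h\otimes f$.

Define $\nabla:\mathcal F_k\to\mathcal F_{k+1}$ by
$$\nabla h=\sum_{n=0}^{j-1}(1_k\otimes\omega_n^*)\,h\,(1_k\otimes\omega_n)\qquad(h\in\mathcal H_{k+j}).$$
This is well defined. Indeed, its adjoint under the trace form is the relative norm, which maps the centralizer of $1_{k+1}\otimes\mathcal H_{j-1}$ into that of $1_k\otimes\mathcal H_j$ [Jo]. Splitting the sum gives, for $h\in\mathcal H_{k+n}$ and $f\in\mathcal F_0$,
$$\nabla(h\cdot f)=(\nabla h)\cdot f+(1_k\otimes\omega_n^*)(h\otimes\nabla f)(1_k\otimes\omega_n).\tag{4.3}$$
The last term depends on $\nabla f$ only through its class in $\mathcal F_1$.

**Lemma 7.** *In $\mathcal F_k$,*
$$\mathsf a_k(\nabla^kF)\mathsf a_k\cdot F^{-1}\Lambda_\zeta=\frac{B_0\cdots B_{k-1}}{[k]!}\sum_{l\ge0}\frac{\{k+l\}!}{\{l\}!}\,\zeta^l\,\mathsf a_{k+l}.$$

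*Proof.* We first show that $(\nabla F)\cdot F^{-1}$ is linear in $y$. For $h\in\mathcal H_{1+j}$, put $h^{(n)}=\omega_n^{-1}(1_n\otimes h)\omega_n$. Define $\mathcal F_0$-linear operators on $\mathcal F_1$ by
$$\mathsf Jh=q^{-1/2}(1\otimes h)g_1,\qquad \mathsf E_nh=\{n+1\}\mathsf a_{n+1}h^{(n)},\qquad \mathsf Q_nh=\omega_n^*(\mathsf a_n\otimes h)\omega_n .$$
The element $h^{(n)}$ commutes with $1\otimes\mathsf a_n$, and $g_1h^{(n)}=(1\otimes h^{(n-1)})g_1$.

The block braid conjugating $h\otimes\mathsf a_n$ to $\mathsf a_n\otimes h$ factors as $\omega_n\pi$ with $\pi\in1\otimes\mathcal H_{j+n}$. Hence $(1\otimes\mathsf a_n)h^{(n)}=\pi(h\otimes\mathsf a_n)\pi^{-1}$, whose class is $h\cdot e_n$. The two identities (3.1) now give
$$\mathsf E_n+\mathsf J\mathsf E_{n-1}=e_n,\qquad \mathsf Q_n=qe_n+(1-q)\mathsf E_n .$$
Summing over $n$,
$$\sum_n u^n\mathsf E_n=\frac{\Lambda_u}{1+u\mathsf J},\qquad \sum_nu^n\mathsf Q_n=\frac{1+qu\mathsf J}{1+u\mathsf J}\,\Lambda_u .$$
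Let $\mathbf 1$ be the identity of $\mathcal H_1$, so that $\nabla e_{n+1}=\mathsf E_n\mathbf 1$. Then (4.3) and induction on $p$ give
$$\nabla(\Lambda_u\Lambda_{qu}\cdots\Lambda_{q^{p-1}u})=[p]u\,(1+u\mathsf J)^{-1}\mathbf 1\cdot\Lambda_u\Lambda_{qu}\cdots\Lambda_{q^{p-1}u}.$$
By (4.2), the identity $\nabla F=y(1+\zeta\mathsf J)^{-1}\mathbf 1\cdot F$ holds for infinitely many $y$. In each degree it is polynomial in $y$, so it holds identically.

By (4.3) and induction, $(\nabla^kF)\cdot F^{-1}$ is a polynomial in $y$ of degree at most $k$.

Suppose $B_p=0$ for some $p<k$. By (4.2) and the Cauchy identity, $F$ involves only Schur functions with at most $p$ rows. We may represent $F$ by central elements supported on those shapes, and $\mathsf a_k$ annihilates such elements. So the left side of the lemma vanishes at these $k$ distinct values of $y$. It is therefore $B_0\cdots B_{k-1}$ times an element independent of $y$.

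To find that element, put $y=\zeta$. Then $F=\Lambda_\zeta$ and $B_0\cdots B_{k-1}=[k]!\,\zeta^k$, while
$$\nabla^k\Lambda_\zeta=\sum_l\frac{\{k+l\}!}{\{l\}!}\zeta^{k+l}\mathsf a_{k+l}.\qquad∎$$

**Proposition 8.** *For every symmetric polynomial $G$,*
$$\mathsf T^{\otimes m}G=\sum_{k+l\le m}\frac{\{k+l\}!}{[k]!\,\{l\}!}\,B_0\cdots B_{k-1}\,\zeta^l\ \operatorname{Tr}_{k+l}\big(\mathsf a_{k+l}\,\Gamma_k\,\mathsf U^k\partial^lG\big).\tag{4.4}$$
*Consequently, $\mathsf T^{\otimes m}$ preserves $\mathcal P_m$.*

*Proof.* For $h=(h_j)\in\mathcal F_k$, set
$$\langle h,G\rangle_k=\sum_j\operatorname{Tr}_{k+j}(h_j\,\Gamma_k\,\mathsf U^k\partial^jG).$$
The sum is finite by Lemma 5 and well defined by Lemma 4(c). It is unchanged when $h$ is replaced by $\mathsf a_kh\mathsf a_k$. By Lemma 6, $\langle h\cdot f,G\rangle_k=\langle h,f(\theta)G\rangle_k$ for $f\in\mathcal F_0$.

Let $F_n\in\mathcal H_n$ represent the degree $n$ part of $F$. Then $\nabla^kF_n=\sum g_{w'}^*g_w^*F_ng_wg_{w'}$, with $w$ as in (3.4) and $w'\in\mathfrak S_k$. Between two copies of $\mathsf a_k$, the sum over $w'$ contributes $\sum q^{-\ell(w')}=\{k\}!$. So (3.4) and Lemmas 5 and 6 give
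$$F(\theta)(CG)=\sum_k\langle\nabla^kF,G\rangle_k .$$
By (4.1), $\mathsf T^{\otimes m}G=\sum_k\langle(\nabla^kF)\cdot F^{-1}\Lambda_\zeta,\,G\rangle_k$. Lemma 7 now gives (4.4).

Let $G\in\mathcal P_m$. By (3.5), $\Gamma_k^i$ is a sum of orthogonal projections in $\mathcal H_{i+k}$, each multiplied by a polynomial with nonnegative coefficients. These projections commute with every coefficient of $(\mathsf U^k\partial^lG)^i$. Hence every $Y_{k,l}=\{k\}!\,\Gamma_k\mathsf U^k\partial^lG$ is positive. By (3.3), so is every $\partial^rY_{k,l}$.

Apply $\partial^r$ to (4.4) and move it inside the traces. Every resulting term is positive. ∎

As a check, evaluating (4.4) with $G=1$ at $\emptyset$ gives Kim's formula [K]
$$\sigma_{(1^m)/\emptyset}=\sum_k\begin{bmatrix}m\\k\end{bmatrix}_qB_0\cdots B_{k-1}\,A_0\cdots A_{m-k-1}.$$

## 5. Adding an empty row

Write $G^{i,r}=(\partial^rG)^i$. Apply the identity $\mathsf U=\iota+\kappa z_1\partial$ to $\mathsf U^i\partial^rG$ and take component $0$. Since $(\iota H)^0=1\otimes H^0$, Lemma 4(b) gives
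$$G^{i+1,r}=1\otimes G^{i,r}+\kappa q^{m-1}\,\omega_i^*\,G^{i,r+1}\,\omega_i.\tag{5.1}$$
Here $\omega_i$ acts on the first $i+1$ factors. This recursion determines the whole array from the $G^{0,r}$.

**Lemma 9.** *Let $m\ge2$. Let $G$ and $H$ be symmetric polynomials in $m$ and $m-1$ variables such that, for all symmetric $f$,*
$$(f(\theta_1,\dots,\theta_m)G)(\emptyset)=(f(\theta_1,\dots,\theta_{m-1},0)H)(\emptyset).$$
*If $H\in\mathcal P_{m-1}$, then $G\in\mathcal P_m$.*

*Proof.* Let $V'$ be the span of $\mathbf e_1,\dots,\mathbf e_{m-1}$. Decompose $V^{\otimes(i+r)}$ into blocks according to the set $I$ of positions occupied by $\mathbf e_m$. Define a block diagonal operator $\widehat H^{i,r}$ as follows. It is zero if $I$ meets the last $r$ positions. Otherwise it acts by $q^{-r}H^{i-|I|,r}$ on the $V'$ factors. Its coefficients are PSD.

We claim that $\widehat H$ satisfies (5.1). Both sides vanish on blocks where $I$ meets the last $r$ positions, so consider the other blocks. If $1\in I$, then $\widehat H^{i+1,r}-1\otimes\widehat H^{i,r}$ is zero. If $1\notin I$, then (5.1) for $H$ shows that it equals
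$$\kappa q^{m-1}\,\omega_n^*\,(q^{-r-1}H^{n,r+1})\,\omega_n,\qquad n=i-|I| .$$
Now consider $\omega_i$ followed by the projection of factor $i+1$ onto $V'$. By the definition of $g$, this map kills the blocks with $1\in I$. It sends each other block $I$ to the block $I-1$, acting by $\omega_n$ on the $V'$ factors. This proves the claim.

Define $\mathbb E:\operatorname{End}(V^{\otimes n})\to\mathcal H_n$ by
$$\operatorname{tr}(f\,\mathbb E(Y)\,W^{\otimes n})=\operatorname{tr}(f\,Y\,W^{\otimes n})\qquad\text{for all }f\in\mathcal H_n .$$
This map compresses $Y$ to each $S^\nu\otimes V_\nu$ and takes a positively weighted partial trace over $V_\nu$. So it preserves PSD operators and is an $\mathcal H_n$-bimodule map. Also $\mathbb E(1\otimes Y)=1\otimes\mathbb E(Y)$, because the $W$-weighted trace over the first factor maps $\mathcal H_{n+1}$ to $\mathcal H_n$. Hence $\mathbb E\widehat H$ satisfies (5.1).

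The restriction of $W$ to $V'$ is $q$ times the corresponding matrix for $m-1$, which cancels the factor $q^{-r}$. Lemma 6 and the hypothesis therefore give $\mathbb E\widehat H^{0,r}=G^{0,r}$. So $G^{i,r}=\mathbb E\widehat H^{i,r}$ for all $i$ and $r$, and these operators have PSD coefficients. ∎

**Proof of Theorem 1.** We show $G_\lambda\in\mathcal P_m$ by induction on $m+|\lambda|$. The base case is $G_{(0)}=1$. If $\lambda_m>0$, use (2.1) and Proposition 8.

Suppose $\lambda_m=0$ and $m\ge2$. Then
$$H=\theta^{\otimes(m-1)}\mathsf T^{\otimes(m-1)}G_{(\lambda_1,\dots,\lambda_{m-1})}=\Delta^{-1}\det\big((\theta P_{\lambda_j+m-j})(E_k)\big)_{j,k<m}$$
lies in $\mathcal P_{m-1}$. If $\mu_m=0$, the coefficient of $N_{(\mu_1,\dots,\mu_{m-1})}$ in $H$ is $\sigma_{\lambda/\mu}\prod_{j<m}[\mu_j+m-j]$. If $\mu_m>0$, then $\sigma_{\lambda/\mu}=0$. By (2.3), Lemma 9 applies with $G=[m-1]!\,G_\lambda$. ∎

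## 6. Proof of Theorem 2

### The case $q=1$

By [CW1], $(\alpha\beta-\gamma\delta)^lZ_l$ counts staircase tableaux of size $l$. The weight is the product of the letters, with a factor $\xi$ for each diagonal $\alpha$ or $\delta$. The filling rules do not distinguish $\alpha$ from $\gamma$, or $\beta$ from $\delta$.

The sum is therefore obtained from the case $\gamma=\delta=0$ by giving diagonal letters the weights $\xi\alpha+\gamma$ and $\beta+\xi\delta$, and other letters the weights $\alpha+\gamma$ and $\beta+\delta$. So $\widetilde K_\lambda$ is the minor $\sigma_{\lambda/\emptyset}$ of (1.2) at
$$x=\beta+\xi\delta,\qquad y=\xi\alpha+\gamma,\qquad \eta=x(\alpha+\gamma),\qquad \zeta=y(\beta+\delta).$$
Theorem 1 applies.

### The case $q=0$

The case $m=1$ is in [CW1]. For $m\ge2$, we have $\widetilde K_\lambda=(\alpha\beta)^{|\lambda|}K_\lambda$. So it suffices to show that $K_\lambda$ has nonnegative integer coefficients in $\xi$ and
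$$\bar\alpha=1/\alpha,\qquad \bar\beta=1/\beta,\qquad \bar\gamma=\gamma/\alpha,\qquad \bar\delta=\delta/\beta .$$

Put $u=1+w$, $v=1+\xi w$, $t=w/(uv)$, and
$$L=(1-aw)(1-cw)=u(1-\bar\gamma w)-\bar\alpha w,$$
$$R=(1-\xi bw)(1-\xi dw)=v(1-\xi\bar\delta w)-\xi\bar\beta w .$$
Define Chebyshev polynomials by $\sum_{n\ge0}U_n(T)w^n=1/(uv-Tw)$, with $U_{-1}=0$ and $U_{-2}=-1/\xi$. At $q=0$, the Askey–Wilson polynomials are [AW, §4]
$$p_n=\sum_{k=0}^4\big([w^k]LR\big)\,U_{n-k}\qquad(n\ge2).$$

Put $\psi_r=uvw^r/(LR)$ and $\chi_r=R\psi_r$. Encode a linear functional $\ell$ by the series $\sum_l\ell(T^l)t^l=uv\sum_n\ell(U_n)w^n$, and expand this series as $\sum_r k_r\psi_r$. Then $\ell(p_n)=k_n$ for $n\ge3$, and $\ell(p_2)=k_2-\xi\bar\gamma\bar\delta k_0$.

The first $m$ columns of $(\sigma_{l,n})$ span the functionals that kill $p_m,p_{m+1},\dots$. Their wedge product is therefore
$$\Omega=\psi\wedge\psi_1\wedge\dots\wedge\psi_{m-1},\qquad \psi=\psi_0+\bar\gamma(\bar\beta+\bar\delta-1)\psi_1+\xi\bar\gamma\bar\delta\,\psi_2 .$$

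Let $\Sigma f=(f-f(0))/t$. Operators, including multiplication operators, act on wedges factor by factor. We obtain $K_\lambda$ from $\Omega$ as follows. At each time $l=0,1,\dots$, contract with $f\mapsto f(0)$ if $l$ is one of the numbers $\lambda_i+m-i$, and then apply $\Sigma$.

On $\psi_r$ and $\chi_r$ with $r\ge1$, the operator $\Sigma$ is multiplication by $uv/w$. With $\Theta=(\bar\beta+\bar\delta v)\psi_0$, direct calculation gives
$$\begin{aligned}\Sigma\chi_0&=u\,(\xi+\bar\gamma)\chi_0+\bar\alpha\chi_0,\\ \Sigma\psi_0&=u\,(\xi\Theta+\bar\gamma\chi_0)+\bar\alpha\chi_0,\\ \Sigma\psi&=u\,(\xi+\bar\gamma)\Theta+\bar\alpha\chi_0.\end{aligned}\tag{6.1}$$

Consider the wedges $\chi_I\wedge\psi_J$, with indices in increasing order and every element of $I$ smaller than every element of $J$. Let $\mathcal C$ be the cone they generate over $\mathbb N[\bar\alpha,\bar\beta,\bar\gamma,\bar\delta,\xi]$. Let $\mathcal C^+$ be the subcone generated by those with $J=\emptyset$ or $\min J>|I|$. Then $\chi_0\wedge\mathcal C^+\subseteq\mathcal C$. Call a generator *separated* if $I$ or $J$ is empty, or if $\min J\ge\max I+2$.

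**Step 1. Multiplication by $u$ or $v$ preserves both cones.** Repeated use of
$$\chi_r\wedge\psi_{r+1}=\psi_r\wedge\psi_{r+1}+\xi^2\bar\delta\,\psi_{r+1}\wedge\psi_{r+2}$$
shows that each cone is generated by its separated generators. On those, raising each index by at most one cannot reverse the order or make a $\chi$ index meet a $\psi$ index.

**Step 2. If $\Phi$ is a separated generator with no index $0$, then $\Phi'=(v/w)\Phi$ lies in $\mathcal C^+$.** If $I\ne\emptyset$, then $w^{-1}\Phi\in\mathcal C^+$, and Step 1 applies. For $I=\emptyset$, we show by induction on $k$ that
$$\chi_0\wedge\dots\wedge\chi_{r-1}\wedge v\psi_{j_1}\wedge\dots\wedge v\psi_{j_k}\in\mathcal C^+\qquad(r\le j_1<\dots<j_k).$$
This is clear if $k=0$ or $j_1>r$. If $j_1=r$, substitute
$$v\psi_r=\chi_r+\xi\bar\beta\,\psi_{r+1}+\xi\bar\delta\,v\psi_{r+1}.$$
The first term is covered by induction. The other two expand with nonnegative coefficients and with all $\psi$ indices greater than $r$.

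**Step 3. $\Sigma$ preserves $\mathcal C$, and $\Sigma\Omega\in\mathcal C$.** For $\Phi$ as in Step 2, $\Sigma\Phi=u\Phi'\in\mathcal C$. The remaining separated generators, and $\Omega$, have the form $f\wedge\Phi$ with $f\in\{\chi_0,\psi_0,\psi\}$. By (6.1), $\Sigma(f\wedge\Phi)$ is a nonnegative combination of
$$\chi_0\wedge u\Phi',\qquad u(\chi_0\wedge\Phi'),\qquad u(\Theta\wedge\Phi').$$
The first two lie in $\mathcal C$ by Steps 1 and 2. The third occurs only when $\Phi$ has no $\chi$ factors. In that case $\psi_0\wedge\Phi'$ and $(v\psi_0)\wedge\Phi'$ both lie in $\mathcal C$.

Contraction also preserves $\mathcal C$ and maps $\Omega$ into $\mathcal C$. So $K_\lambda$ has nonnegative integer coefficients. ∎

## 7. Proof of Theorem 3

The hypothesis says that we may take $c=-q^h$ and $a=\gamma_0/\alpha$. For $i,j\ge0$, consider the family $p_n$ with $c=-q^i$ and $a=q^j\gamma_0/\alpha$, keeping $b,d$ fixed. Let $\phi_r^{i,j}(f)$ be the coefficient of $p_r$ in $f$, with $\phi_{-1}^{i,j}=0$. Put
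$$t_k=[k](1-\xi q^{-k}),\qquad \pi_k=\xi\alpha+\gamma_0q^k,$$
$$\rho_k=q^k+[k](\beta+\delta q^k),\qquad D_k=\alpha\beta-\gamma_0\delta q^k .$$
The ${}_4\phi_3$ formula expands $p_{r+1}$ in the Newton basis with nodes $t_i,t_{i+1},\dots$. Its top two terms give
$$\phi_r^{i,j}(T^{r+1})=t_i+\dots+t_{i+r}+\frac{[r+1]\,\pi_{i+j+r}\,\rho_{i+r}}{q^{i+r}D_{i+j+2r}}.\tag{7.1}$$

We claim that
$$\phi_r^{i+1,j}=\phi_r^{i,j+1}+\frac{[r+1](\alpha q^i+\gamma_0q^j)(\beta+\xi\delta q^r)}{D_{i+j+2r+1}}\ \phi_{r+1}^{i,j},\tag{7.2}$$
$$\phi_r^{0,j}(Tf)=\phi_{r-1}^{1,j+1}(f)+\frac{\rho_r\pi_j}{D_{j+2r}}\ \phi_r^{1,j}(f).\tag{7.3}$$

Raising $i$ or $j$ by one multiplies the Askey–Wilson weight by a linear polynomial in $T$. For $i$, that polynomial is proportional to $T-t_i$. Thus $\phi_r^{i+1,j}-\phi_r^{i,j+1}$ has the form $f\mapsto\phi_0^{i,j}(fQ)$ with $\deg Q\le r+1$. It kills all polynomials of degree at most $r$, so it is a multiple of $\phi_{r+1}^{i,j}$. Evaluating at $T^{r+1}$ with (7.1) gives (7.2).

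Similarly, since $t_0=0$, the difference $\phi_r^{0,j}(T\,\cdot)-\phi_{r-1}^{1,j+1}$ is a multiple of $\phi_r^{1,j}$. Evaluating at $T^r$ gives (7.3), because $[r+1]\pi_{j+r}-[r]\pi_{j+r+1}=q^r\pi_j$.

By the same property of the weight, the functionals $\phi_r^{h,m-1-r}$ for $0\le r<m$ are unitriangular combinations of $\phi_0^{h,0},\dots,\phi_{m-1}^{h,0}$. We may therefore use them as the columns in the determinant for $K_\lambda$.

To evaluate $\phi_r^{h,m-1-r}(T^l)$, first apply (7.2) $h$ times. Then apply (7.3) followed by (7.2), $l$ times. Finish with $\phi_r^{0,j}(1)=\delta_{r0}$.

At each stage, $i$ and $j+r$ are the same in all terms. Each step either keeps the height $r$ or changes it by one, in a direction fixed by the stage. So these expansions are path sums in one planar network. Its sources are at heights $0,\dots,m-1$ and its sinks lie along height $0$. By the Lindström–Gessel–Viennot lemma, $K_\lambda$ is the total weight of the nonintersecting families joining source $m-k$ to sink $l=\lambda_k+m-k$, for $1\le k\le m$.

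It remains to find the denominators. Give $\phi_r^{i,j}$ the index $e=i+j+2r$. In (7.2) and (7.3), a step of weight $1$ preserves $e$. Every other step has denominator $D_e$ and raises $e$ by one. So every path from source $r$ to sink $l$ has the same denominator,
$$\prod_{e=h+m-1+r}^{h+m-2+l}D_e=\prod_{n=m-1+r}^{m-2+l}(\alpha\beta-\gamma\delta q^n).$$
The product over the $m$ paths is exactly the factor in (1.1). Each of the $|\lambda|$ numerators has nonnegative integer coefficients and is homogeneous of degree one in $\alpha,\gamma_0$. ∎
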